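\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{obs}{Remark}
\newtheorem{ass}{Assumption}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\la{\lambda}
\def\ka{\kappa}
\def\e{^{(\varepsilon)}}
\def\Lam{\Lambda_{\varepsilon}}
\def\cV{\mathcal{V}}
\def\cF{\mathcal{F}}

\title{\bf Hydrodynamic Limit for Spatially Structured Neurons with Arbitrary Monotone Firing Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the system of $\ep^{-2}$ spiking neurons in $[0,1)^2$ introduced by Duarte, Ost and Rodr\'iguez, which has chemical synapses, electrical synapses and leak currents. We prove its hydrodynamic limit, with the optimal rate $\ep$, for firing rates which are only non-decreasing in the membrane potential. They may be discontinuous and may grow arbitrarily fast. The initial law needs a second moment and a density bounded by $C(1+u)^{-2}$. In the mean-field case nothing else is required. In the spatial case we add regularity in space and conditions which keep the boundary value of the limit equation bounded. For locally Lipschitz rates we also treat singular initial laws. Three counterexamples show that the hypotheses on the initial law cannot be dropped. In particular, uniqueness for the limit equation can fail for a smooth increasing rate and a smooth initial density with a Gaussian moment.
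\end{abstract}

\section{Introduction}

This paper asks for which firing rates a large population of stochastic neurons obeys a deterministic macroscopic equation. The firing rate $\vp$ gives the intensity at which a neuron spikes as a function of its membrane potential. It stands for a noisy threshold, so the natural examples are step functions and very steep functions. The available limit theorems exclude the former, and allow the latter only when the initial potentials are bounded.

We work with the model of Duarte, Ost and Rodr\'iguez \cite{DOR}. The neurons occupy a grid of mesh $\ep$ in the unit square. A spike of neuron $j$ resets its potential to $0$ and raises that of neuron $i$ by $\ep^2a(j,i)$. Between spikes, each potential decays and is pulled towards a local average. The main result of \cite{DOR}, Theorem 2 there, says that the empirical distribution of the potentials converges to the unique solution of a nonlinear transport equation. It assumes that $\vp$ is $C^1$ and that the initial law has a smooth density with compact support, and it gives no rate of convergence.

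The mean-field version of the model is due to De Masi, Galves, L\"ocherbach and Presutti \cite{DGLP}. The results closest to ours are those of Fournier and L\"ocherbach \cite[Theorems 4, 5 and 7]{FL} for that version. They construct a solution of the limit equation for non-decreasing $C^1$ rates and initial laws with finite mean. Beyond compact support, they prove uniqueness and convergence when $\vp$ is convex, $\vp'/\vp+\vp''/\vp'$ is bounded at infinity, and $\vp$ is integrable under the initial law. They obtain the rate $N^{-1/2}$ for $N$ neurons if, in addition, $\vp(u+u')\le C(1+\vp(u)+\vp(u'))$ and $\vp^2$ is integrable. Smoothness and growth conditions also appear in \cite{RT,CTV}, in the central limit theorem of \cite{Loc}, and in the limit theorem of \cite{JSZ} for general dense networks, where $\vp\in C^1_b$. Discontinuous coefficients are treated in \cite{FPZ}, for a different model driven by Brownian noise.

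Our main result, Theorem \ref{thm:2}, removes the continuity, convexity and growth conditions on $\vp$. It gives the rate $\ep=N^{-1/2}$ in the spatial model, with the supremum over time inside the expectation. To our knowledge it is new in the mean-field case as well, where it does not even need $\vp$ to be integrable under the initial law. Theorem \ref{thm:1} is the corresponding existence and uniqueness result. One would like both theorems to hold for every monotone rate and every initial law. Theorem \ref{thm:3} shows that this is false, and that the solution constructed in \cite{FL} is in general not unique.

The strategy is the following. As in \cite{CTV}, we regard the limit equation as a fixed point problem for the input received by a neuron, although we use the cumulated input, whose derivative may be unbounded. As in \cite{Szn}, we couple the true neurons with independent ones. The main step is a pathwise bound on the effect which \emph{any} small change of the input can have on one neuron. This bound depends only on the randomness of that neuron, so the bounds for different neurons are independent, and a continuity argument in time concludes. The first spike, which may occur at a very high potential, is handled separately from the later ones. The ideas of offsetting a discontinuity by a bounded density, and of dominating the error by sums of independent variables, come from the study of Vlasov limits \cite{Hau,BP}.

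In section \ref{sec:2} we define the model and state the results. Section \ref{sec:3} constructs the process and bounds the potentials. In section \ref{sec:4} we introduce the auxiliary process and state the coupling estimate, Theorem \ref{thm:4}. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in sections \ref{sec:5}, \ref{sec:6} and \ref{sec:7}. The appendices contain the proofs of Theorem \ref{thm:4} and of two lemmas.

\section{Model Definition and Main Results}\label{sec:2}

Let $D=[0,1)^2$ and $\Lam=\ep\mathbb Z^2\cap D$, where $\ep^{-1}$ is an integer. We fix $T>0$, $\alpha\ge0$ and Lipschitz functions $a,b:D\times D\to\R_+$ and $\la:D\to\R_+$. We write
\[
\ka_r=\alpha+\la_r,\qquad \ka^*=\sup_r\ka_r,\qquad a^*=\sup a,\qquad b^*=\sup_{r,r'}\la_rb(r,r').
\]
The potentials $U(t)=(U_i(t),i\in\Lam)$ form the Markov process on $\R_+^{\Lam}$ with generator
\begin{equation}\label{gen}
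\mathcal Lf(u)=\sum_{i}\vp(u_i,i)\,[f(u^i)-f(u)]
+\sum_i\frac{\partial f}{\partial u_i}(u)\Big[-\ka_iu_i+\la_i\ep^2\sum_jb(i,j)u_j\Big],
\end{equation}
where $(u^i)_i=0$ and $(u^i)_j=u_j+\ep^2a(i,j)$ for $j\ne i$. The empirical distribution is $\mu\e_t=\ep^2\sum_i\delta_{(U_i(t),i)}$.

\begin{ass}\label{ass:1}
$\vp:\R_+\times D\to\R_+$ is measurable and non-decreasing in $u$, and $\vp^*(u)=\sup_r\vp(u,r)$ is finite for each $u$. For $u<0$ we set $\vp(u,r)=\vp(0,r)$.
\end{ass}

\begin{ass}\label{ass:2}
The variables $U_i(0)$ are independent with laws $\psi_0(du,i)$. Here $\psi_0(du,r)$, $r\in D$, is a measurable family of probability measures on $\R_+$ such that $\sup_r\int_{u>R}u\,\psi_0(du,r)\to0$ as $R\to\infty$. We put $m_1=\sup_r\int u\,\psi_0(du,r)$.
\end{ass}

We call the model \emph{mean-field} if $a,b,\la,\vp,\psi_0$ do not depend on the positions. The next assumption offers a choice between regularity of the initial law and regularity of the rate. Its constants are uniform in $r$.

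\begin{ass}\label{ass:3}
Either (A) or (B) holds.
\begin{itemize}
\item[(A)] $\psi_0(\cdot,r)$ has a density bounded by $C(1+u)^{-2}$, and one of the following holds.
\begin{itemize}
\item[(A1)] The model is mean-field and $a>0$.
\item[(A2)] $\sup_r\int\vp(u,r)\psi_0(du,r)<\infty$ and, for every $u>0$,
\begin{equation}\label{nondeg}
\inf_r\Big\{\inf_{r''}\vp(u,r'')\int_Da(r',r)\,dr'+\la_r\int_Db(r,r')\,dr'\Big\}>0 .
\end{equation}
\end{itemize}
\item[(B)] $\vp$ is locally Lipschitz in $u$, and one of the following holds.
\begin{itemize}
\item[(B1)] $\log(1+\vp)$ is Lipschitz in $u$.
\item[(B2)] On some half-line $(R_0,\infty)$, $\psi_0(\cdot,r)$ has a density bounded by $Cu^{-2}$.
\item[(B3)] $\ka_*:=\inf_r\ka_r>0$ and $\sup_r\int\vp(u+c,r)\psi_0(du,r)<\infty$ for some $c>0$.
\end{itemize}
\end{itemize}
\end{ass}

Condition \eqref{nondeg} says that every position receives some input. The last assumption is used only to compare the grid with the continuum. It allows thresholds which depend on the position, such as $\vp(u,r)=\one_{\{u>\vartheta(r)\}}$ with $\vartheta\ge0$ Lipschitz.

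\begin{ass}\label{ass:4}
There is $L\ge{\rm Lip}(\la)$ such that, for all $u\in\R$ and $r,r'\in D$,
\begin{gather}
1+\vp(u,r)\le e^{L|r-r'|}\big(1+\vp(u+L|r-r'|,r')\big),\label{space1}\\
\int(1+u)\,|\psi_0(\cdot,r)-\psi_0(\cdot,r')|(du)\le L|r-r'|.\label{space2}
\end{gather}
\end{ass}

The limit equation is
\begin{equation}\label{PDE}
\partial_t\rho_t+\partial_u\big[(v_t(r)-\ka_ru)\rho_t\big]=-\vp(u,r)\rho_t+q_t(r)\delta_0,\qquad\rho_0=\psi_0,
\end{equation}
where
\[
q_t(r)=\int\vp(u,r)\rho_t(du,r),\qquad
v_t(r)=\int_D\Big[a(r',r)q_t(r')+\la_rb(r,r')\int u\,\rho_t(du,r')\Big]dr'.
\]
For densities, the term $q_t\delta_0$ is the boundary condition $\rho_t(0,r)=q_t(r)/v_t(r)$ of \cite{DOR}.

\begin{defi}
A \emph{weak solution} of \eqref{PDE} on $[0,T]$ is a measurable family of probability measures $\rho_t(du,r)$ on $\R_+$ such that $\int_0^T\!\int_D\int(u+\vp)\,\rho_t(du,r)\,dr\,dt<\infty$ and, for every $r$, we have $\int_0^Tq_t(r)dt<\infty$ and
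\begin{equation}\label{weak}
\int\phi\,d\rho_t=\int\phi\,d\psi_0+\int_0^t\!\!\int\big\{(v_s(r)-\ka_ru)\phi'(u)+\vp(u,r)[\phi(0)-\phi(u)]\big\}\rho_s(du,r)\,ds
\end{equation}
for all $t\le T$ and $\phi\in C^1_c(\R)$.
\end{defi}

The characteristics at position $r$ are $\Phi_{s,t}(u)=e^{-\ka_r(t-s)}u+\int_s^te^{-\ka_r(t-h)}v_h(r)dh$.

\begin{thm}\label{thm:1}
Under Assumptions \ref{ass:1}--\ref{ass:3}, equation \eqref{PDE} has a unique weak solution on $[0,T]$. For bounded measurable $\phi$ it satisfies
\begin{multline}\label{duhamel}
\int\phi(u)\rho_t(du,r)=\int\phi(\Phi_{0,t}(u))\,e^{-\int_0^t\vp(\Phi_{0,h}(u),r)dh}\,\psi_0(du,r)\\
+\int_0^t\phi(\Phi_{s,t}(0))\,e^{-\int_s^t\vp(\Phi_{s,h}(0),r)dh}\,q_s(r)\,ds.
\end{multline}
In case (A), $\rho_t(\cdot,r)$ has a density bounded uniformly in $t\le T$ and $r\in D$.
\end{thm}

For $\phi:\R_+\times D\to\R$ we write $\rho_t(\phi)=\int_D\int\phi(u,r)\rho_t(du,r)dr$. Our main result is the following.

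\begin{thm}\label{thm:2}
Under Assumptions \ref{ass:1}--\ref{ass:4}, $\sup_{t\le T}|\mu\e_t(\phi)-\rho_t(\phi)|\to0$ in probability as $\ep\to0$, for every Lipschitz function $\phi$. If moreover $\sup_r\int u^2\psi_0(du,r)<\infty$, there is a constant $C$, independent of $\ep$ and $\phi$, such that
\begin{equation}\label{rate}
\E\Big[\sup_{t\le T}\big|\mu\e_t(\phi)-\rho_t(\phi)\big|\Big]\le C\,{\rm Lip}(\phi)\,\ep .
\end{equation}
In that case $U$ can be coupled with independent pairs $(r_i,Y_i)$, $i\in\Lam$, where $r_i$ is uniform on $i+[0,\ep)^2$ and $Y_i(t)$ has conditional law $\rho_t(\cdot,r_i)$, so that
\begin{equation}\label{strong}
\E\Big[\sup_{t\le T}\ep^2\sum_{i\in\Lam}|U_i(t)-Y_i(t)|\Big]\le C\ep .
\end{equation}
\end{thm}

\begin{obs}
Take a mean-field model, $\phi(u,r)=u$ and $t=0$. The central limit theorem and its converse show that the order $\ep$ in \eqref{rate} is optimal and that the second moment is necessary. In the mean-field case the positions play no role, and the proof applies to any number $N$ of neurons with $\ep=N^{-1/2}$.
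\end{obs}

\begin{obs}
If the initial laws are supported in $[0,R_0]$, the tail condition in (B2) is void, and the proof uses \eqref{space1} only for $u\le R_0+M+1$, with $M$ as in section \ref{sec:4}. So the hypotheses of \cite{DOR}, read uniformly in $r$, are a special case of ours. The convergence in $D([0,T],\mathcal S')$ stated there follows by \cite{Mit}. The convex rates of \cite{FL} satisfy (B1), which requires no moment of $\vp$.
\end{obs}

\begin{thm}\label{thm:3}
Consider the mean-field model with $a=b=1$.
\begin{enumerate}
\item[(i)] Let $\alpha=1$, $\la=0$, $\psi_0=\delta_1$, and let $\vp=\frac12$ on $[0,1]$ and $\vp=8$ on $(1,\infty)$. Then $\mu\e_{1/10}$ has no deterministic limit in probability, even along a subsequence.
\item[(ii)] Let $\alpha=1$, $\la=0$ and $\vp=1+\one_{(1,\infty)}$. For every $p<\infty$ there is a density $\psi_0\in L^p$, supported in $[0,1]$, for which \eqref{PDE} has infinitely many weak solutions.
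\item[(iii)] Let $\alpha+\la=1$. There are a strictly increasing $\vp\in C^\infty$ with $\vp(0)=0$ and a density $\psi_0\in C^\infty$ with $\int(e^{u^2/2}+\vp(u))\psi_0(u)du<\infty$ for which \eqref{PDE} has at least two weak solutions.
\end{enumerate}
\end{thm}

Thus the bounded density in (A) cannot be replaced by a density in any $L^p$ with $p<\infty$, and (B3) does not suffice with $c=0$. With $\alpha=0$, part (iii) is an example in the model of \cite{FL}. The two conditions in (A2) serve only to produce a solution whose boundary value $q_t/v_t$ is bounded. We do not know whether they can be removed.

\section{Boundedness of the Membrane Potentials}\label{sec:3}

An \emph{input} is a non-decreasing c\`adl\`ag function $V$ on $[0,T]$ with $V_0=0$. We first define a single neuron with rate $\vp=\vp(u)$, decay $\ka\ge0$ and initial potential $x$, driven by $V$. Put
\begin{equation}\label{flow}
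y(s,t)=\int_{(s,t]}e^{-\ka(t-h)}dV_h,\qquad X_t=X_t(x)=e^{-\ka t}x+y(0,t).
\end{equation}
Let $\xi$ be a standard exponential variable and $\pi$ a Poisson measure on $\R_+^2$ with Lebesgue intensity, with $x,\xi,\pi$ independent. The \emph{first spike} occurs at
\[
\tau=\inf\Big\{t\le T:\int_0^t\vp(X_s)ds\ge\xi\Big\},\qquad\inf\emptyset=\infty .
\]
The potential is $Y_t=X_t$ for $t<\tau$. For $t\ge\tau$ it is $Y_t=y(s,t)$, where $s$ is the last spike in $[0,t]$. The \emph{later spikes} occur at the atoms $(s,z)$ of $\pi$ with $s>\tau$ and $z\le\vp(Y_{s-})$. We denote by $Z_t$ the number of spikes in $[0,t]$.

Let $K=2a^*+1$. If a later spike occurs at a potential above $K$, the input has increased by more than $K$ since the previous spike. Hence, when $\vp\le\vp^*$,
\begin{equation}\label{apriori}
Y_t\le x+V_t,\qquad Z_t\le1+V_t/K+\pi\big([0,T]\times[0,\vp^*(K)]\big).
\end{equation}
This splitting of the spikes is a variant of the a priori estimates in \cite{DGLP,FL}.

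We construct the true process, spike after spike, from independent copies $(\xi_i,\pi_i)$. Neuron $i$ has rate $\vp(\cdot,i)$, decay $\ka_i$, spike count $Z_i$ and input
\begin{equation}\label{input}
V\e_i(t)=\ep^2\sum_{j\in\Lam}\Big[a(j,i)Z_j(t)+\la_ib(i,j)\int_0^tU_j(s)ds\Big].
\end{equation}
The jump of $V\e_i$ caused by a spike of $i$ itself has no effect, because the integral in \eqref{flow} is over $(s,t]$. The process so defined has generator \eqref{gen}.

\begin{prop}\label{prop:1}
Under Assumptions \ref{ass:1} and \ref{ass:2} the process does not explode. If the initial laws have bounded second moments, then $\sup_{t\le T}\ep^2\sum_iU_i(t)$ is bounded in $L^2$, uniformly in $\ep$.
\end{prop}

\begin{proof}
All inputs are at most $V^*_t=\ep^2\sum_j[a^*Z_j(t)+b^*\int_0^tU_j(s)ds]$. Since $a^*/K\le1/2$, \eqref{apriori} gives, before explosion,
\[
V^*_t\le2a^*\Big(1+\ep^2\sum_j\pi_j([0,T]\times[0,\vp^*(K)])\Big)+2b^*\int_0^t\Big(\ep^2\sum_jU_j(0)+V^*_s\Big)ds .
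\]
Both claims follow from Gronwall's lemma and \eqref{apriori}.
\end{proof}

\section{The Auxiliary Process and the Coupling}\label{sec:4}

An \emph{input field} is a bounded measurable function $V_t(r)$ on $[0,T]\times D$ which is a continuous input for each $r$. We write $\|\cdot\|$ for the supremum over $r$. The \emph{auxiliary process} $(Y^r,Z^r)$ is the neuron with rate $\vp(\cdot,r)$, decay $\ka_r$ and initial potential $x\sim\psi_0(\cdot,r)$, driven by $V(r)$. We set $n_t(r)=\E Z^r_t=\int_0^t\E\vp(Y^r_s,r)ds$ and
\[
(\Gamma V)_t(r)=\int_D\Big[a(r',r)n_t(r')+\la_rb(r,r')\int_0^t\E Y^{r'}_sds\Big]dr'.
\]
By \eqref{apriori}, $\Gamma V$ is an input field, and it is absolutely continuous in $t$ uniformly in $r$. The next lemma is proved in Appendix 2.

\begin{lema}\label{lem:fix}
Under Assumptions \ref{ass:1} and \ref{ass:2}, the relations $V_t(r)=\int_0^tv_s(r)ds$ and $\rho_t(\cdot,r)={\rm Law}(Y^r_t)$ define a bijection between weak solutions of \eqref{PDE} and fixed points of $\Gamma$. Every weak solution satisfies \eqref{duhamel}.
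\end{lema}

By \eqref{apriori} we also have
\[
\|(\Gamma V)_t\|\le\frac{M_0}4+\frac12\|V_t\|+b^*\int_0^t\|V_s\|ds,\qquad M_0:=4\big[1+a^*(1+T\vp^*(K))+b^*m_1T\big].
\]
So $\Gamma$ preserves the closed convex set $\cV$ of input fields with $\|V_t\|\le M_0e^{4b^*t}$ for all $t$. We put $M=M_0e^{4b^*T}$.

\begin{defi}
An input field $V\le M$ is \emph{regular}, with constant $Q$, if $dn_t(r)\le Q\,dV_t(r)$ for all $r$ in case (A), and if $t\mapsto V_t(r)$ is $Q$-Lipschitz for all $r$ in case (B3). In cases (B1) and (B2) there is no further condition.
\end{defi}

In case (A), regularity bounds the density of the neurons which have already spiked. Indeed, let $J$ be an interval. If $\tau\le t$ and $Y^r_t\in J$, then a spike lies in the time interval $\{s\le t:y(s,t)\in J\}$, whose $dV(r)$-measure is at most $e^{\ka^*T}|J|$. Therefore
\begin{equation}\label{density}
\P(\tau\le t,\ Y^r_t\in J)\le Qe^{\ka^*T}|J| .
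\end{equation}

\subsection{Coupling with a Perturbed Neuron}

Let $\beta\ge1$, $0<\eta<1$ and $\eta_t=\eta e^{\beta t}$. Let $\zeta\ge0$ satisfy
\begin{equation}\label{omega}
\omega(\zeta):=\sup_r\int(1+u)\min\{1,\zeta(1+u)\}\,\psi_0(du,r)\le\eta .
\end{equation}
This implies $\zeta\le\eta$. Fix $r$, drop it from the notation, and define $\vp_\pm=\max\{e^{\pm\eta}(1+\vp)-1,0\}$.

\begin{defi}
Let $(\tilde Y,\tilde Z)$ be a neuron with rate $\tilde\vp$, decay $\tilde\ka$ and input $\tilde V$, built from the same $(x,\xi,\pi)$ as the auxiliary process $(Y,Z)$. The input $\tilde V$ may be random, and may depend on $(x,\xi,\pi)$ in any way. We call this neuron \emph{close before $t$} if
\begin{equation}\label{close}
|\tilde\ka-\ka|\le\zeta,\qquad\vp_-(u-\eta)\le\tilde\vp(u)\le\vp_+(u+\eta)\quad(u\ge0),
\end{equation}
and $|\tilde V_s-V_s|\le\eta_s$ for all $s<t$.
\end{defi}

Let $\bar\vp=e\,(1+\vp^*(M+2))$ and $\Pi=\pi([0,T]\times[0,\bar\vp])$. For a function $\chi$ on $[0,T]$, let $\|\chi\|_{BV}$ be the sum of $|\chi(0)|$ and its total variation. The following result is proved in Appendix 1.

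\begin{thm}\label{thm:4}
Grant Assumptions \ref{ass:1}--\ref{ass:3} and fix $Q$. There are constants $\beta\ge1$, $0<\eta_*<e^{-\beta T}$ and $C$ with the following property. Let $V$ be regular with constant $Q$, let $\eta\le\eta_*$, and let $\zeta$ satisfy \eqref{omega}. Then there are nonnegative c\`adl\`ag processes $A$ and $B$, which are measurable functions of $(r,x,\xi,\pi)$ only, such that for all $r\in D$ and $t\le T$:
\begin{enumerate}
\item[(i)] every neuron which is close before $t$ satisfies $|\tilde Z_t-Z_t|\le A_t$ and $|\tilde Y_s-Y_s|\le B_s$ for $s<t$, and the latter bound holds at $s=t$ if $|\tilde V_t-V_t|\le\eta_t$;
\item[(ii)] $\|A\|_{BV}+\|B\|_{BV}\le C(1+x+\Pi)$;
\item[(iii)] $\E B_t\le C\eta_t$ and $(1+a^*+b^*)\big(\E A_t+\int_0^t\E B_sds\big)\le\eta_t/4$.
\end{enumerate}
In case (A), conditions (A1) and (A2) are not used, and the constants depend on $\vp$ only through an upper bound for the function $\vp^*$.
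\end{thm}

\subsection{Consequences of the Coupling}

\begin{cor}\label{cor:1}
Let $V$ be regular and $\eta\le\eta_*$. Let $\tilde\vp$ satisfy Assumption \ref{ass:1}, and satisfy \eqref{close} at every position. Let $\tilde\Gamma$ be the map defined with $\tilde\vp$, and let $\tilde V$ be an input field, with mean spike count $\tilde n$.
\begin{enumerate}
\item[(i)] If $\|\tilde V_s-V_s\|\le\eta_s$ for $s<t$, then $\|(\tilde\Gamma\tilde V)_t-(\Gamma V)_t\|$ and $\|\tilde n_t-n_t\|$ are at most $\eta_t/4$.
\item[(ii)] If $\Gamma V=V$ and $\tilde\Gamma\tilde V=\tilde V$, then $\|\tilde V_t-V_t\|\le\eta_t$ for all $t\le T$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Theorem \ref{thm:4} with $\zeta=0$. In (ii), the function $t\mapsto\|\tilde V_t-V_t\|$ is continuous and vanishes at $0$. By (i) there is no first time at which it equals $\eta_t$.
\end{proof}

\section{Existence and Uniqueness for the Limit Equation}\label{sec:5}

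We shall show that $\Gamma$ has a regular fixed point $V$. This proves Theorem \ref{thm:1}. Indeed, Corollary \ref{cor:1}(ii) with $\tilde\vp=\vp$ and $\eta\to0$ shows that there is no other fixed point, regular or not. Lemma \ref{lem:fix} then applies, and the bound on the density follows from \eqref{duhamel} and \eqref{density}.

Let $\cV'\subset\cV$ be a nonempty closed convex set which is preserved by $\Gamma$, and whose elements are regular with a common constant. By Corollary \ref{cor:1}(i), $\Gamma$ contracts the norm $\sup_te^{-\beta t}\|V_t\|$ by a factor $1/4$ on pairs of elements of $\cV'$ at distance at most $\eta_*$. By convexity the same holds for all pairs, so $\Gamma$ has a fixed point in $\cV'$.

\medskip\noindent{\it Cases (B1) and (B2).} We take $\cV'=\cV$.

\medskip\noindent{\it Case (B3).} Let $q^c=\sup_r\int\vp(u+c,r)\psi_0(du,r)$. Choose $t_1\in(0,T]$ with $t_1[a^*q^c+b^*(m_1+c)]\le c$, and put $R=M/(1-e^{-\ka_*t_1})$. Suppose that $V\in\cV$ and $\|V_{t_1}\|\le c$. For $s\le t_1$ we have $Y_s\le x+c$, so $\|(\Gamma V)_{t_1}\|\le c$. For $s\ge t_1$ we have $Y_s\le e^{-\ka_*t_1}x+M\le\max\{x,R\}$. Hence $\Gamma V$ is Lipschitz in time with constant $Q=a^*(q^c+\vp^*(R))+b^*(m_1+M)$. We take for $\cV'$ the set of $Q$-Lipschitz fields in $\cV$ with $\|V_{t_1}\|\le c$.

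\medskip
Case (A) is obtained by approximation, using the following bound.

\begin{lema}\label{lem:flux}
In case (B2), suppose that $q^0=\sup_r\int\vp(u,r)\psi_0(du,r)<\infty$. Then, at the fixed point, $t\mapsto n_t(r)$ is Lipschitz. The constant is uniform in $r$, and depends on $\vp$ only through upper bounds for $q^0$ and $\vp^*$.
\end{lema}

\begin{proof}
Let $V\in\cV$ be $Q$-Lipschitz in time, and let $Q_1=Qe^{\ka^*T}$. The survival probability
\begin{equation}\label{surv}
S_t(x)=\exp\Big(-\int_0^t\vp(X_s(x))ds\Big)
\end{equation}
is non-increasing in $x$. For $h>0$ we have $X_s(x)\le x+Q_1h$ if $s\le h$, and $X_{s+h}(x)\le X_s(x)+Qh\le X_s(x+Q_1h)$. Thus $S_{t+h}(x)\ge e^{-h\vp(x+Q_1h)}S_t(x+Q_1h)$, and
\[
S_t(x)-S_{t+h}(x)\le\big[S_t(x)-S_t(x+Q_1h)\big]+\big[e^{-h\vp(x)}-e^{-h\vp(x+Q_1h)}\big]+h\vp(x).
\]
Each bracket is a decrement of a non-increasing function with values in $[0,1]$, so its Lebesgue integral is at most $Q_1h$. We integrate against $\psi_0$ over $x>R$, where $R\ge R_0$. This accounts for the first spikes of neurons starting above $R$. All other spikes occur at rate at most $\vp^*(R+M)$. Hence $n(r)$ is Lipschitz with constant
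\[
Q_2=q^0+\vp^*(R+M)+2Ce^{\ka^*T}R^{-2}Q ,
\]
and $\Gamma V$ is Lipschitz with constant $a^*Q_2+b^*(m_1+M)$. This is at most $Q$ if we choose first $R$ and then $Q$ large. So the $Q$-Lipschitz fields in $\cV$ form an invariant set, which contains the fixed point.
\end{proof}

\noindent{\it Case (A).} Let $\vp_k(u,r)=k\int_{u-1/k}^u\vp(w,r)dw$. These rates satisfy (B2), and
\[
\vp(u-1/k,r)\le\vp_k(u,r)\le\vp(u,r).
\]
Let $V^k\in\cV$ be the corresponding fixed points, with mean spike counts $n^k$. We claim that $dn^k\le Q\,dV^k$ for all large $k$, with $Q$ independent of $k$.

Under (A1) this holds with $Q=1/a$, by the definition of $\Gamma$. Under (A2), the $n^k$ are uniformly Lipschitz by Lemma \ref{lem:flux}, so it suffices to bound $\partial_tV^k$ from below. Choose $0<u_1<R$ with $\psi_0([u_1,R],r)\ge1/2$ for all $r$. With probability at least $p=\frac12e^{-T\vp^*(R+M)}$, an auxiliary neuron starts in $[u_1,R]$ and does not spike in $[0,T]$. Its potential then stays above $2u_2:=e^{-\ka^*T}u_1$. For $k\ge1/u_2$ this gives
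\[
\partial_tV^k_t(r)\ge p\Big[\inf_{r''}\vp(u_2,r'')\int_Da(r',r)dr'+u_2\la_r\int_Db(r,r')dr'\Big],
\]
and the claim follows from \eqref{nondeg}.

Corollary \ref{cor:1} now applies to $(\vp_k,V^k)$ in case (A), with constants independent of $k$. Take $\eta=1/k$. By part (ii), $\|V^l_t-V^k_t\|\le e^{\beta t}/k$ for $l\ge k$. So $V^k$ converges uniformly to some $V\in\cV$, with the same bound. Part (i), with $\vp$ and $V$ as the perturbed data, shows that $V^k\to\Gamma V$ and $n^k\to n$. Hence $\Gamma V=V$ and $dn\le Q\,dV$. \qed

\section{Hydrodynamic Limit for the True Process}\label{sec:6}

We now prove Theorem \ref{thm:2}. We use the following maximal inequality, proved in Appendix 3.

\begin{lema}\label{lem:max}
Let $\chi_j$, $j\in\Lam$, be independent c\`adl\`ag processes on $[0,T]$. Let $g_j:D\to\R$ be deterministic functions, bounded and Lipschitz uniformly in $j$ and $\ep$. Put
\[
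\cF(\chi,g)=\sup_{t\le T,\,r\in D}\Big|\ep^2\sum_jg_j(r)\big(\chi_j(t)-\E\chi_j(t)\big)\Big|.
\]
Then $\E\cF(\chi,g)^2\le C\ep^2\max_j\E\|\chi_j\|_{BV}^2$. If the variables $\|\chi_j\|_{BV}$ are only uniformly integrable, over $j$ and $\ep$, then $\E\cF(\chi,g)\to0$ as $\ep\to0$.
\end{lema}

Let $V$ be the regular fixed point, and fix $\beta$ and $\eta_*$ from Theorem \ref{thm:4}. In this section, constants do not depend on $\ep$ or $\eta$.

\medskip\noindent{\it The coupling.} Independently for each $i\in\Lam$, choose $r_i$ uniformly in $i+[0,\ep)^2$. Given $r_i$, draw $(U_i(0),x_i)$ from the maximal coupling of $\psi_0(\cdot,i)$ and $\psi_0(\cdot,r_i)$. Let $(Y_i,\bar Z_i)$ be the auxiliary process at $r_i$, built from $x_i$ and from the pair $(\xi_i,\pi_i)$ of the true neuron $i$. These processes are independent, and
\begin{equation}\label{unbiased}
\E\Big[\ep^2\sum_i\phi(Y_i(t),r_i)\Big]=\rho_t(\phi).
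\end{equation}

Take $\zeta=2L\ep$ and $\omega(\zeta)\le\eta\le\eta_*$. By Assumption \ref{ass:4}, the rate and decay of the true neuron $i$ satisfy \eqref{close} at $r_i$. Let $A_i$, $B_i$ and $\Pi_i$ be as in Theorem \ref{thm:4}, and put
\[
J_i=\one_{\{U_i(0)\ne x_i\}}\big(U_i(0)+x_i+M+1+\Pi_i\big).
\]
By \eqref{space2}, $\E J_i\le C\ep$. Let $\cF$ be the sum of the five variables $\cF(\chi,g)$ for which $(\chi_j(t),g_j(r))$ is
\[
\big(\bar Z_j(t),a(j,r)\big),\quad\Big(\int_0^tY_j(s)ds,\ \la_rb(r,j)\Big),\quad(A_j(t),1),\quad(B_j(t),1),\quad(J_j,1).
\]
In each case $\|\chi_j\|_{BV}\le C(1+x_j+U_j(0)+\Pi_j)$.

\medskip\noindent{\it The inputs stay close.} Suppose that
\begin{equation}\label{boot}
\max_i|V\e_i(s)-V_s(r_i)|\le\eta_s
\end{equation}
for all $s<t$. Then, for every $j$,
\begin{equation}\label{each}
|Z_j(t)-\bar Z_j(t)|\le A_j(t)+J_j,\qquad|U_j(s)-Y_j(s)|\le B_j(s)+J_j\quad(s<t).
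\end{equation}
If $U_j(0)=x_j$, this is Theorem \ref{thm:4}(i). Otherwise it holds because both inputs are at most $M+1$ before $t$.

Let $W_i(t)$ be the right-hand side of \eqref{input} with $(Y_j,\bar Z_j)$ in place of $(U_j,Z_j)$. Since $\Gamma V=V$ and $a,b,\la$ are Lipschitz, $|\E W_i(t)-V_t(r_i)|\le C\ep$. Also $|W_i(t)-\E W_i(t)|\le\cF$. By \eqref{each} and Theorem \ref{thm:4}(iii),
\begin{align*}
|V\e_i(t)-V_t(r_i)|&\le(a^*+b^*)\,\ep^2\sum_j\Big(A_j(t)+\int_0^tB_j(s)ds+(1+T)J_j\Big)+\cF+C\ep\\
&\le\eta_t/4+C_1(\cF+\ep).
\end{align*}
On the event $\{C_1(\cF+\ep)\le\eta/4\}$ the last expression is at most $\eta_t/2$. On this event \eqref{boot} therefore holds on all of $[0,T]$. Otherwise, let $t$ be the infimum of the times at which it fails. By right-continuity its left-hand side would be at least $\eta_t$ at time $t$, a contradiction.

Let $\Delta=\sup_{t\le T}\ep^2\sum_i|U_i(t)-Y_i(t)|$, which does not depend on $\eta$. On the same event, $\Delta\le\sup_t\ep^2\sum_j(B_j(t)+J_j)\le C_2\eta$. We have shown that
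\begin{equation}\label{tail}
\P(\Delta>C_2\eta)\le\P\Big(\cF>\frac{\eta}{8C_1}\Big)\qquad\text{whenever }\ \max\{\omega(2L\ep),8C_1\ep\}\le\eta\le\eta_* .
\end{equation}

\medskip\noindent{\it Conclusion.} By Assumption \ref{ass:2}, $\omega(2L\ep)\to0$. By Lemma \ref{lem:max}, $\E\cF\to0$ for each fixed $\eta$. So $\Delta\to0$ in probability.

If the second moments are bounded, then $\omega(2L\ep)\le C\ep$ and $\E\cF^2\le C\ep^2$, uniformly in $\eta$. Hence $\P(\Delta>C_2\eta)\le C\ep^2/\eta^2$ for all $0<\eta\le\eta_*$, this bound being trivial below the range of \eqref{tail}. Moreover $\E\Delta^2\le C$ by Proposition \ref{prop:1}. Therefore
\[
\E\Delta\le C_2\int_0^{\eta_*}\min\{1,C\ep^2/\eta^2\}\,d\eta+\big(\E\Delta^2\big)^{1/2}\,\P(\Delta>C_2\eta_*)^{1/2}\le C\ep,
\]
which is \eqref{strong}.

Finally, let ${\rm Lip}(\phi)=1$ and, without loss of generality, $\phi(0,0)=0$. Put $\chi_j(t)=\phi(Y_j(t),r_j)$. The positive variation of $Y_j$ is at most $M$, so $\|\chi_j\|_{BV}\le C(1+x_j)$. By \eqref{unbiased},
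\[
\sup_{t\le T}|\mu\e_t(\phi)-\rho_t(\phi)|\le\Delta+2\ep+\cF(\chi,1),
\]
and Lemma \ref{lem:max} completes the proof. \qed

\section{Counterexamples}\label{sec:7}

We prove the three parts of Theorem \ref{thm:3} in turn.

\medskip\noindent{\it Proof of (i).} Let $N=\ep^{-2}$ and $t_0=1/10$. Let $Z_t$ be the total number of spikes up to time $t$, and $Z'_t$ the number of neurons which have spiked. The neurons which have not spiked share the potential $X_t=e^{-t}+N^{-1}\int_0^te^{-(t-s)}dZ_s$, and $X_{t_0}>0.9$. All other potentials are at most $\min\{X_t,Z_t/N\}$. For a standard Poisson process $P$, the events
\[
E_1=\{P(s)\le\tfrac32s\text{ for all }s\ge0\},\qquad E_2=\{1+P(s)>\tfrac34(s+1)\text{ for all }s\ge0\}
\]
have positive probability, by the law of large numbers and the independence of increments.

Until $X$ exceeds $1$ we may write $Z_t=P(Nt/2)$. On $E_1$ this gives $X_t\le e^{-t}+3t/4\le1$ for $t\le t_0$. So, with probability at least $\P(E_1)$, at most $0.075N$ potentials are below $0.9$ at time $t_0$.

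On the other hand, the first spike time $\tau_1$ is at most $1/(4N)$ with probability $1-e^{-1/8}$. After $\tau_1$, and as long as $X>1$ and $Z'\le N/2$, the process $Z'$ jumps at rate at least $4N$. During this period we may arrange that $Z'_t\ge1+P(4N(t-\tau_1))$, with $P$ independent of $\tau_1$. On $E_2\cap\{\tau_1\le1/(4N)\}$ we then have $Z'_t>3Nt$, and so $X_t\ge e^{-t}(1+3t)>1$ for $\tau_1\le t\le t_0$ in this period. The period can thus end before $t_0$ only through $Z'>N/2$, and in either case $Z'_{t_0}\ge0.3N$. Since $\vp\le8$, we have $\P(Z_{t_0}\le0.85N)\to1$. So, with probability bounded away from zero, at least $0.3N$ potentials lie in $[0,0.85]$ at time $t_0$.

A continuous test function with values in $[0,1]$, equal to $1$ on $[0,0.85]$ and to $0$ on $[0.9,\infty)$, separates these two outcomes. \qed

\medskip\noindent{\it Proof of (ii).} Let $\psi_0(u)=\gamma(1-u)^{\gamma-1}$ on $[0,1)$, with $0<\gamma<1$ and $p(1-\gamma)<1$. For $t_0\ge0$, the function
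\[
w_t=\big(1-e^{-(1-\gamma)(t-t_0)_+}\big)^{1/(1-\gamma)}
\]
is non-decreasing, is less than $1$, and solves $w'+w=w^\gamma$ with $w_0=w'_0=0$. Drive the auxiliary process with $v_t=1+e^{-t}w'_t$. Then $X_t(x)=1-e^{-t}(1-x-w_t)$. In particular $X_t(0)<1$, so a neuron which has spiked stays below $1$.

The path $X(x)$ crosses $1$ when $w$ passes $1-x$, and this crossing time has distribution function $w^\gamma$. A neuron whose path crosses at time $s$ has no spike up to $t\ge s$ with probability $e^{s-2t}$. Since $e^sd(w_s^\gamma)=d(e^sw'_s)$,
\[
q_t=1+\P(Y_t>1)=1+\int_0^te^{s-2t}\,d(w_s^\gamma)=1+e^{-t}w'_t=v_t .
\]
So each $t_0\in[0,T]$ gives a different fixed point of $\Gamma$. \qed

\medskip\noindent{\it Proof of (iii).} In one solution the high potentials simply decay. In the other, a cascade of spikes comes down from infinity, each group of neurons pushing the next one over a steep part of $\vp$. For $k\ge2$ put
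\[
t_k=\frac{e^{-k^2}}{8k},\qquad d_k=\frac{t_{k+1}}4,\qquad G_k=\frac2{t_k}.
\]
Let $\psi_0$ be a smooth density which gives mass $e^{-k^2}$ to $[k-d_k,k]$ for each $k\ge3$, and the remaining mass to $[0,1]$. Let $\vp$ be smooth and strictly increasing, with
\[
\vp(0)=0,\qquad\vp(2)=\tfrac14,\qquad\vp(k)=2G_{k-1},\qquad\vp(k+d_k)=G_k\quad(k\ge3).
\]
Then $\int e^{u^2/2}\psi_0\,du<\infty$, $m_1<1.01$, and
\begin{equation}\label{finite}
\int\vp(\max\{u,2\})\,\psi_0(u)du\le\frac14+32\sum_{k\ge3}(k-1)e^{1-2k}<0.85 .
\end{equation}
The two solutions will differ on every interval $[0,t]$, so we may assume $T\ge t_3$. We consider only inputs which do not depend on $r$, and define
\begin{align*}
\cV_1&=\{V\in\cV:V\text{ is $2$-Lipschitz on }[0,t_3]\},\\
\cV_2&=\{V\in\cV:V_t\ge4kt\text{ for all }k\ge3\text{ and }t\le t_k\}.
\end{align*}
These are disjoint closed convex subsets of $C[0,T]$. The first contains $0$, and the second contains $\frac12\sum_{k\ge3}e^{-k^2}\min\{1,t/t_k\}$.

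If $V\in\cV_1$, then $Y_t\le\max\{x,2\}$ on $[0,t_3]$, because $\ka=1$. By \eqref{finite}, the derivative of $\Gamma V$ on that interval is at most $0.85+m_1+2t_3<2$. So $\Gamma\cV_1\subset\cV_1$.

If $V\in\cV_2$, $x\in[k-d_k,k]$ and $t_{k+1}/2\le s\le t_k$, then
\[
X_s(x)\ge x-ks+e^{-s}V_s\ge x+s\ge k+d_k .
\]
For $t_{k+1}\le t\le t_k$ it follows that $\int_0^t\vp(X_s(x))ds\ge G_kt/2=t/t_k$, and so
\[
(\Gamma V)_t\ge e^{-k^2}\big(1-e^{-t/t_k}\big)\ge e^{-k^2}\frac t{2t_k}=4kt .
\]
Smaller values of $t$ are covered by larger indices. So $\Gamma\cV_2\subset\cV_2$.

The map $\Gamma$ is continuous on $\cV$, by Remark \ref{rem:cont} in Appendix 1. Its image is equicontinuous, because $n_t-n_s\le\psi_0((R,\infty))+\vp(R+M)(t-s)$ for every $R$. Schauder's theorem gives a fixed point in each of $\cV_1$ and $\cV_2$. \qed

\medskip
Both solutions in (iii) satisfy the integrability condition used in \cite[Theorem 4(i)]{FL}. Indeed $\int_0^T\E[Y_t\vp(Y_t)]dt$ is the mean potential lost through resets, which is at most $m_1+M$.

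\section{Appendix 1: proof of Theorem \ref{thm:4}}

We fix $r$ and put $\delta_t=(3+TM)\eta_t$. Throughout, $\delta_T$ is assumed smaller than a constant in $(0,1]$ which does not depend on $\beta$. This is arranged by choosing $\eta_*$ last. The constants $C$ and $C_R$ do not depend on $r,\beta,\eta$ or $\zeta$.

\subsubsection*{Construction of $A$ and $B$}

Consider a neuron which is close before $t$. For $s'\le s<t$, an integration by parts gives
\begin{equation}\label{flows}
|\tilde y(s',s)-y(s',s)|\le2\eta_s+\zeta TM\le\delta_s-\eta,\qquad|\tilde X_s-X_s|\le\delta_s-\eta+\zeta sx .
\end{equation}
Define
\[
\Theta^\pm_t=\int_0^t\vp_\pm\big(X_s\pm(\delta_s+\zeta sx)\big)ds,\qquad\tau^\pm=\inf\{t\le T:\Theta^\pm_t\ge\xi\},\qquad I_t=\one_{\{\tau^+\le t<\tau^-\}}.
\]
By \eqref{close} and \eqref{flows}, up to time $t$ neither neuron spikes before $\tau^+$, and both have spiked by $\tau^-$.

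For $s>\tau^-$, let $Y^\pm_s=y(\tau^\pm,s)$ if the auxiliary neuron has no later spike before $s$, and let $Y^\pm_s=Y_{s-}$ otherwise. Then
\begin{equation}\label{width}
Y^-_s\le Y_{s-}\le Y^+_s\le M,\qquad Y^+_s-Y^-_s\le\int_0^sI_h\,dV_h .
\end{equation}
Call an atom $(s,z)$ of $\pi$ \emph{ambiguous} if either
\[
\tau^+<s\le\tau^-\ \text{ and }\ z\le\bar\vp,\qquad\text{or}\qquad s>\tau^-\ \text{ and }\ \vp_-(Y^-_s-\delta_s)<z\le\vp_+(Y^+_s+\delta_s).
\]
Let $\sigma$ be the time of the first ambiguous atom. Let $H_t=\pi([\sigma,t]\times[0,\bar\vp])$, which is $0$ for $t<\sigma$ and at least $1$ for $t\ge\sigma$.

In $[0,t]$, all later spikes of both neurons come from atoms with $z\le\bar\vp$. We claim that those before $\sigma$ are the same for the two neurons. There are none up to $\tau^-$. Let $(s,z)$ be an atom with $\tau^-<s<\sigma$ and $s\le t$, and suppose that the later spikes agree before $s$. By \eqref{flows}, $\tilde Y_{s-}$ is within $\delta_s-\eta$ of the interval $[Y^-_s,Y^+_s]$. So both $\vp(Y_{s-})$ and $\tilde\vp(\tilde Y_{s-})$ lie between $\vp_-(Y^-_s-\delta_s)$ and $\vp_+(Y^+_s+\delta_s)$. As the atom is not ambiguous, it is accepted by both neurons or by neither. The claim follows by induction.

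Consequently (i) holds with
\[
A_t=I_t+H_t,\qquad B_t=\delta_t+\zeta Tx+(x+M+1)I_t+(M+1)H_t+\int_0^tI_s\,dV_s .
\]
For $B$, one checks separately the cases $t<\tau^+$, $I_t=1$, $\tau^-\le t<\sigma$ and $t\ge\max\{\tau^-,\sigma\}$. Property (ii) is clear from the formulas. It remains to prove (iii). We write
\[
g_t(x)=\E[I_t\mid x]=e^{-\Theta^-_t}-e^{-\Theta^+_t}.
\]

\subsubsection*{The first spike from a bounded potential}

We claim that, for every $R$,
\begin{equation}\label{bulk}
\int_{[0,R]}g_t\,d\psi_0\le C_R\int_0^t\eta_s\,ds\le C_R\,\eta_t/\beta .
\end{equation}
Let $d_s=\delta_s+\zeta TR\le C_R\eta_s$. Since $|\vp_\pm-\vp|\le2\eta(1+\vp)$, for $x\le R$ we have
\[
g_t(x)\le\Theta^+_t-\Theta^-_t\le\int_0^t\big[C_R\eta+\vp(X_s+d_s)-\vp(X_s-d_s)\big]ds .
\]
In case (B) we use the local Lipschitz bound. In case (A), $X_s$ has a bounded density and, by monotonicity,
\[
\int_0^{R+M}[\vp(u+d_s)-\vp(u-d_s)]\,du\le2d_s\,\vp^*(R+M+d_s).
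\]
This proves \eqref{bulk}.

\subsubsection*{The first spike from a large potential}

We claim that, for some $R_1\ge1$,
\begin{equation}\label{large}
\int_{(R_1,\infty)}(1+x)\,g_t(x)\,\psi_0(dx)\le C\eta_t .
\end{equation}
We use the following elementary fact, which holds because $ze^{-z}\le1$:
\begin{equation}\label{elem}
0\le z\le z'\le e^{h}z+h',\quad h,h'\ge0\qquad\Longrightarrow\qquad e^{-z}-e^{-z'}\le h+h' .
\end{equation}
Define $\hat\Theta^\pm_t$ and $\hat g_t$ like $\Theta^\pm_t$ and $g_t$, with $\vp$ in place of $\vp_\pm$. Two applications of \eqref{elem} give $g_t\le\hat g_t+C\eta$. So it suffices to prove \eqref{large} for $\hat g_t$.

\medskip\noindent{\it Case (B1).} Here $t+\hat\Theta^+_t\le e^{C(\delta_t+\zeta Tx)}(t+\hat\Theta^-_t)$. By \eqref{elem} and $\hat g_t\le1$, we get $\hat g_t(x)\le C\eta_t+C\min\{1,\zeta x\}$. Now use \eqref{omega}.

\medskip\noindent{\it Cases (A) and (B2).} Let $\vartheta=e^{\ka^*T}(\delta_t+\zeta T)\le C\eta_t$, which we may assume to be at most $1/2$. For $x\ge1$ and $s\le t$, the points $X_s(x)\pm(\delta_s+\zeta sx)$ lie between $X_s((1-\vartheta)x)$ and $X_s((1+\vartheta)x)$. With $S_t$ as in \eqref{surv}, the integral in \eqref{large} for $\hat g_t$ is therefore at most
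\[
C\int_0^\infty\big[S_t((1-\vartheta)x)-S_t((1+\vartheta)x)\big]\frac{dx}x\le C\log\frac{1+\vartheta}{1-\vartheta}\le C\eta_t .
\]
For the first inequality, pass to the variable $\log x$ and use that $S_t$ is non-increasing with values in $[0,1]$. No other property of $\vp$ is involved.

\medskip\noindent{\it Case (B3).} Let $\nu=\frac12\ka_*e^{-\ka^*T}$. Since $V$ is $Q$-Lipschitz, $\frac d{ds}X_s\le-\nu x$ when $x\ge Q/\nu$. For such $x$, let $f(s)=\vp(X_s)$ on $[0,T]$, $f(s)=\vp(x+c)$ for $s<0$, and $f(s)=0$ for $s>T$. Then $f\le\vp(x+c)$. Put $h=\zeta/\nu$ and $h'=\delta_t/(\nu x)$. We may assume that $h\le1/2$ and $\delta_T\le c$. The bound on $\frac d{ds}X_s$ turns shifts of the potential into shifts of time: for $s\le t$,
\[
\vp(X_s+\delta_s+\zeta sx)\le f((1-h)s-h'),\qquad\vp(X_s-\delta_s-\zeta sx)\ge f((1+h)s+h').
\]
Integrating, we obtain
\[
(1-h)\hat\Theta^+_t\le\int_0^tf(s)ds+h'\vp(x+c),\qquad(1+h)\hat\Theta^-_t\ge\int_0^tf(s)ds-h'\vp(x+c).
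\]
By \eqref{elem}, $\hat g_t(x)\le C\zeta+C\eta_t\,\vp(x+c)/x$. This proves \eqref{large}.

\medskip
Combining \eqref{bulk} and \eqref{large}, we have, for every $R\ge R_1$,
\begin{equation}\label{first}
\E[(1+x)I_t]\le C\eta_t,\qquad\E I_t\le\Big(\frac CR+\frac{C_R}\beta\Big)\eta_t .
\end{equation}

\subsubsection*{The later spikes}

Let $\ell_s=\sup_{h\le s}\E I_h$. We claim that
\begin{equation}\label{later}
\E H_t\le C\int_0^t(\eta_s+\ell_s)\,ds .
\end{equation}
The region containing the ambiguous atoms is predictable for the filtration generated by $x$, $\xi$ and the past of $\pi$. The strong Markov property gives $\E H_t\le(1+\bar\vp T)\P(\sigma\le t)$, and the compensation formula gives
\[
\P(\sigma\le t)\le\int_0^t\big(\bar\vp\,\ell_s+C\eta+\Xi_s\big)ds,\qquad\Xi_s=\E\big[\one_{\{s>\tau^-\}}\big(\vp(Y^+_s+\delta_s)-\vp(Y^-_s-\delta_s)\big)\big].
\]
So it is enough to show that $\Xi_s\le C(\delta_s+\ell_s)$. In case (B) this follows from \eqref{width}.

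In case (A), let $d\vp$ be the Stieltjes measure of $\vp$. Then
\[
\Xi_s\le\int_{[-1,M+1]}\P\big(s>\tau^-,\ Y^-_s-\delta_s\le w\le Y^+_s+\delta_s\big)\,d\vp(w),
\]
and $d\vp$ gives mass at most $\vp^*(M+2)$ to this interval. Fix $w$. On the event in the integrand, one of the following holds:
\[
|Y_{s-}-w|\le\delta_s,\qquad y(\tau^-,s)<w-\delta_s\le y(\tau^+,s),\qquad y(\tau^-,s)\le w+\delta_s<y(\tau^+,s).
\]
The first possibility has probability at most $C\delta_s$, by \eqref{density}. The function $y(\cdot,s)$ is deterministic and non-increasing. So each of the other two possibilities forces $\tau^+\le h\le\tau^-$ for a deterministic time $h\le s$, namely the time at which $y(\cdot,s)$ passes the level in question. Since $\tau^-$ has no atom in $[0,T]$, this has probability $\E I_h\le\ell_s$. This proves \eqref{later}.

\subsubsection*{Conclusion}

By \eqref{first}, $\ell_s\le C\eta_s$. Hence $\E H_t\le C\eta_t/\beta$ and $\E B_t\le C\eta_t$, and
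\[
\E A_t+\int_0^t\E B_s\,ds\le\Big(\frac CR+\frac{C_R+C}\beta\Big)\eta_t .
\]
We obtain (iii) by choosing $R$, then $\beta$, and finally $\eta_*$. \qed

\begin{obs}\label{rem:cont}
Suppose only that Assumptions \ref{ass:1} and \ref{ass:2} hold and that $\vp$ is locally Lipschitz. The construction of $A$ and $B$, and the bounds \eqref{bulk} and \eqref{later}, remain valid for every $V\in\cV$. With $\beta=1$ and $\zeta=0$ we have $\E[(1+x)I_t]\le C_R\eta+\int_{x>R}(1+x)\psi_0(dx)$ for every $R$. Hence $\sup_t\E(A_t+B_t)\to0$ as $\eta\to0$, and $\Gamma$ is continuous on $\cV$ for the uniform norm.
\end{obs}

\section{Appendix 2: proof of Lemma \ref{lem:fix}}

Fix $r$ and an integrable function $v\ge0$, and regard \eqref{weak} as a linear equation. By It\^o's formula, it is solved by the law of the neuron driven by $V_t=\int_0^tv_sds$, and $\int_0^tq_sds=n_t<\infty$. With \eqref{apriori}, this shows that each fixed point of $\Gamma$ gives a weak solution. For the converse, it suffices to show that the linear equation has at most one solution with integrable $q$, and that this solution satisfies \eqref{duhamel}.

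Let $w(t,u)=e^{\ka t}u-\int_0^te^{\ka s}v_sds$, which is constant along characteristics. Let $\hat\rho_t$ be the image of $\rho_t$ under $w(t,\cdot)$, and define $\hat\vp_t$ by $\hat\vp_t(w(t,u))=\vp(u)$. Summing \eqref{weak} over a fine partition of $[0,t]$ extends it to the time-dependent test functions $\phi(w(t,u))$, $\phi\in C^\infty_c(\R)$. For these the transport term cancels with the time derivative. We obtain the identity of finite measures
\[
\hat\rho_t=\psi_0-\int_0^t\hat\vp_s\,\hat\rho_s\,ds+\int_0^tq_s\,\delta_{w(s,0)}\,ds .
\]
On each bounded set, $\hat\vp_s$ is bounded uniformly in $s$. Given $q$, Gronwall's lemma in total variation on such sets shows that this identity has only one solution. That solution is given by variation of constants, which is \eqref{duhamel}.

By monotone convergence we may take $\phi=\vp$ in \eqref{duhamel}. This gives $q_t=f(t)+\int_0^tk(s,t)q_sds$, where $f$ and $k$ are determined by $v$ and $\psi_0$, and $0\le k\le\vp^*(V_T)$. This Volterra equation, which is the one used in \cite{CTV}, has at most one integrable solution. \qed

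\section{Appendix 3: proof of Lemma \ref{lem:max}}

The argument is the one for manageable processes in \cite{Pol}. We use Dudley's inequality in the following form \cite[Section 2.2]{VW}. Let $\epsilon_j$ be independent random signs, and let $S$ be a subset of a Euclidean space which contains $0$ and can be covered by $\mathcal N(\gamma)$ balls of radius $\gamma$. Then
\[
\Big\|\sup_{s\in S}\Big|\sum_j\epsilon_js_j\Big|\Big\|_{L^2}\le C\int_0^\infty\sqrt{\log\mathcal N(\gamma)}\,d\gamma .
\]

By symmetrization, $\E\cF(\chi,g)^2\le4\ep^4\,\E\sup_{t,r}|\sum_j\epsilon_jg_j(r)\chi_j(t)|^2$. Condition on the processes $\chi_j$. Put $F_j=\|\chi_j\|_{BV}$ and $|F|^2=\sum_jF_j^2$. The function $\theta(t)=\sum_jF_j\,{\rm Var}_{[0,t]}(\chi_j)$, where ${\rm Var}$ denotes total variation, is non-decreasing with values in $[0,|F|^2]$, and
\[
\sum_j|\chi_j(t)-\chi_j(s)|^2\le|\theta(t)-\theta(s)| .
\]
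So, for $0<\gamma\le1$, the vectors $(\chi_j(t))_j$, $t\le T$, are covered by $1+\gamma^{-2}$ balls of radius $\gamma|F|$. Taking also a $\gamma$-net of $D$, we cover the vectors $(g_j(r)\chi_j(t))_j$ and the origin by $C\gamma^{-4}$ balls of radius $C\gamma|F|$. All these vectors have norm at most $C|F|$. Dudley's inequality bounds the conditional second moment by $C|F|^2$, which gives the first claim.

For the second claim, apply the first to $\chi_j\one_{\{F_j\le R\}}$. This yields
\[
\E\cF(\chi,g)\le CR\ep+C\max_j\E\big[F_j\one_{\{F_j>R\}}\big].
\]
Let $\ep\to0$ and then $R\to\infty$. \qed

\end{document}
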